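# Post-merger chirps as an image of the curvature of the Kerr horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extra chirps that follow the merger of unequal-mass black holes have been correlated numerically with curvature features on the remnant horizon. Waveform studies suggest that this correlation persists when the black holes spin. We derive it, in linear perturbation theory, for every subextremal remnant spin. The ratio between the strain that a quasinormal mode produces on the horizon and at infinity is obtained in elementary closed form, for any $m/\ell$ and any fixed overtone, with relative error $O(\ell^{-2})$. For the fundamental $\ell=m$ modes it follows that the Gaussian curvature perturbation on the horizon equator is a shifted, rotated and rescaled copy of the edge-on $\Psi_4$, up to a remainder that is one derivative smoother. We also find two departures from simple copying. Successive overtones are transferred with alternating signs, and the north–south imbalance that precession induces in a mode is reversed on the horizon.

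## I. Introduction

A binary black hole merger leaves a deformed final black hole (FBH), which relaxes to a Kerr solution by radiating to infinity and through its own horizon. No signal from the horizon reaches a detector. The two fluxes have a common source, however, so one may carry information about the other.

Calderón Bustillo *et al.* [1] found a concrete instance in simulations of nonspinning binaries. An edge-on observer records a post-merger chirp each time a cusp of high curvature on the horizon crosses the line of sight. Henshaw, Heranval and Cadonati [2] studied spinning binaries with a waveform model. They found more chirps at large aligned spin and a loss of equatorial symmetry under precession. They read both effects as support for the correlation, while noting that their waveform data could not test it directly.

Other correlations between horizon fields and radiation have been measured numerically [3, 4]. In the ringdown they underlie the tomography program of Ashtekar and Khera, described in [5]. Ribes Metidieri, Bonga and Krishnan [6] have linked the quasinormal mode (QNM) amplitudes of $\psi_0$ on the horizon to those of $\psi_4$ at infinity. The step from $\psi_0$ to horizon shear and curvature is also known [7, 8].

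Such links assign a separate complex coefficient to each mode. That does not yet explain why a cusp should accompany a chirp. Both features are built from many modes, and one maps to the other only if the coefficients are coherent in phase and size. The closest results on the coefficients concern scalar fields at large $\ell$. They are due to Dolan and Ottewill [9] for Schwarzschild and to Yang *et al.* [10] for Kerr, the latter at leading order and in terms of radial integrals. The leading scalar part of our radial calculation corresponds to theirs.

Here we determine the gravitational coefficient in closed form, one order further, with a proof of the error estimate. We then deduce a pointwise relation between horizon curvature and waveform. To our knowledge both results are new. Section II defines the coefficient and states the main result. Section III applies it to aligned and precessing systems. Section IV compares with published peak spacings and sets out the limitations. The proof occupies the two appendices.

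## II. Horizon strain & its parameterization

The FBH has mass $M$ and spin $a=\chi M$, with $0\le\chi<1$ and $G=c=1$. Write
$$d=\sqrt{M^2-a^2},\quad r_\pm=M\pm d,\quad \Delta=(r-r_+)(r-r_-),\quad \Omega_H=\frac{a}{2Mr_+},\quad \kappa=\frac{d}{2Mr_+}.$$
From Boyer–Lindquist coordinates we form $u=t-r_*$, $v=t+r_*$ and $\psi=\phi+r_\sharp$, where
$$r_*=r+\frac Md\Big[r_+\ln\frac{r-r_+}{2M}-r_-\ln\frac{r-r_-}{2M}\Big],\qquad r_\sharp=\frac a{2d}\ln\frac{r-r_+}{r-r_-}.\tag{1}$$
We use the Kinnersley tetrad $(\boldsymbol l,\boldsymbol n,\boldsymbol m,\bar{\boldsymbol m})$ and work to first order in a vacuum perturbation.

### A. The two strains

At infinity the strain is $h=h_{\bar m\bar m}=h_+-ih_\times$, and $\psi_4=-\ddot h/2$. We write $\Psi_4=\ddot h$.

The horizon is generated by $\partial_H=\partial_v+\Omega_H\partial_\psi$, the limit of $\Delta\boldsymbol l/(4Mr_+)$. Label the perturbed generators so that the perturbation $\delta\gamma_{AB}$ of the two-metric vanishes at late times. Geodesic deviation along the generators gives
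$$(\partial_H^2-\kappa\partial_H)\,\delta\gamma_{AB}=-2\,\delta R_{HAHB}.\tag{2}$$
In vacuum the right side is trace free, and hence so is the decaying solution. The expansion therefore vanishes, and the cross sections are marginally trapped at this order.

Define the *horizon strain* $H=\delta\gamma_{\bar m\bar m}$. It obeys
$$(\partial_H^2-\kappa\partial_H)H=-2\Big(\frac{\Delta}{4Mr_+}\Big)^2\bar\psi_0,\qquad H=\frac{r_++ia\cos\theta}{r_+-ia\cos\theta}\,(H_+-iH_\times),\tag{3}$$
where $H_+=\delta\gamma_{\hat\theta\hat\theta}$ and $H_\times=\delta\gamma_{\hat\theta\hat\psi}$ are orthonormal components.

### B. The transfer coefficient

This subsection assembles known identities. A solution $\Psi$ of the $s=-2$ Teukolsky equation generates a real vacuum perturbation with [11, Eq. (1.22)]
$$\psi_0=\tfrac14\boldsymbol l^4\bar\Psi,\qquad (r-ia\cos\theta)^4\psi_4=\tfrac1{16}\big(\mathcal L_{-1}\mathcal L_0\mathcal L_1\mathcal L_2\bar\Psi-12M\partial_t\Psi\big),\tag{4}$$
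where $\mathcal L_j=\partial_\theta-ia\sin\theta\,\partial_t-i\csc\theta\,\partial_\phi+j\cot\theta$.

Let $R(r)S(\theta)e^{-i\omega t+im\phi}$ be a damped QNM with $\mathrm{Re}\,\omega>0$ and separation constant $\lambda$. Put
$$b=m/\omega,\qquad P(r)=r^2+a^2-ab,\qquad P_\pm=P(r_\pm).$$
With $s=-2$, $y=\Delta^{s/2}R$ and $d\xi=dr/\Delta$, the radial Teukolsky equation is
$$\partial_\xi^2y+Qy=0,\qquad Q=[\omega P-is(r-M)]^2+\Delta(4is\omega r-\lambda-s).\tag{5}$$
The QNM boundary conditions are
$$R\sim Z_H\Delta^2e^{-i\omega r_*+imr_\sharp}\ \ (r\to r_+),\qquad R\sim Z_\infty r^3e^{i\omega r_*}\ \ (r\to\infty).\tag{6}$$

By the angular Teukolsky–Starobinsky identity [11, 12], the operator $\mathcal L_{-1}\mathcal L_0\mathcal L_1\mathcal L_2$ sends $S(\pi-\theta)$ to $D\,S(\theta)$, where
$$D^2=\lambda^2(\lambda+2)^2+8\lambda(5\lambda+6)\,a\omega(m-a\omega)+96\lambda a^2\omega^2+144a^2\omega^2(m-a\omega)^2.\tag{7}$$
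We let the identity fix the sign of $D$. We exclude the exceptional cases $D^2+144M^2\omega^2=0$ and $\mathrm{Re}\,\omega=m\Omega_H$.

Add the mirror mode, with frequency $-\bar\omega$ and index $-m$, so that $\bar\Psi(\theta)=\sigma\Psi(\pi-\theta)$. The sign $\sigma=\pm1$ is the parity under equatorial reflection, and nonprecessing binaries have $\sigma=1$. The strain is then
$$rh=A\,S(\theta)e^{-i\omega u+im\phi}+\overline{A'S(\pi-\theta)e^{-i\omega u+im\phi}},\tag{8}$$
with $A'=\sigma A$. The horizon strain has the same form in $(v,\psi)$, with amplitudes $B$ and $B'=\sigma B$.

The second relation in (4) gives $A=(\sigma D+12iM\omega)Z_\infty/(8\omega^2)$. Near the horizon, to leading order in $\Delta$, the operator $\boldsymbol l$ multiplies $\Delta^je^{-i\omega v+im\psi}$ by $-2i(\omega P_++ijd)/\Delta$. The operator on the left of (3) multiplies the mode by $-\omega P_+(\omega P_+-id)/(2Mr_+)^2$. Applying $\boldsymbol l$ with $j=2,1,0,-1$ gives $B=2(\omega P_++id)(\omega P_++2id)Z_H$. Thus
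$$T_\sigma\equiv\frac BA=\frac{16\omega^2(\omega P_++id)(\omega P_++2id)}{\sigma D+12iM\omega}\,\frac{Z_H}{Z_\infty}.\tag{9}$$
This *transfer coefficient* is exact, finite and nonzero. The difficulty lies in the ratio $Z_H/Z_\infty$, which depends on the whole radial solution.

### C. Closed form

Define $r_0(b)$ by
$$P(r_0)=\frac{2r_0\Delta(r_0)}{r_0-M}.\tag{10}$$
This is the condition for a spherical photon orbit with angular momentum $b$ per unit energy. It gives $ab$ as a function of $r_0$ with derivative $-2r_0+2M\Delta(r_0)/(r_0-M)^2<0$. So there is a unique $r_0>r_+$ for each real $b$ with $ab<2Mr_+$, and it continues analytically to nearby complex $b$. Set
$$\alpha=\frac d{r_0-M},\quad \beta=\sqrt{1-\frac M{r_0}(1-\alpha^2)},\quad \rho_+=r_0-r_-+2M\alpha,\quad \Lambda=4r_0^2(1-\alpha^2).\tag{11}$$
For real $b$ one has $0<\alpha<\beta<1$.

Write $w=\mathrm{Re}\,\omega$. Fix a constant $C_0$ and a compact set $\mathcal B$ of real $b$ with $ab<2Mr_+$. We consider QNMs that satisfy
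$$|\mathrm{Im}\,\omega|\le C_0,\qquad m/w\in\mathcal B,\qquad |\lambda-\Lambda\omega^2|\le C_0w.\tag{12}$$
These conditions express the standard correspondence between QNMs and spherical photon orbits [13]. It holds as $\ell\to\infty$ at fixed overtone number, for any $m/\ell$, and $w$ then grows in proportion to $\ell$. By (7),
$$\sigma D=\eta\lambda^2[1+O(w^{-2})],\qquad \eta=\pm1.$$
The sign $\eta$ distinguishes mass-type ($+$) from current-type ($-$) modes.

**Main result.** *For every QNM satisfying (12) with $w$ sufficiently large, there is an integer $n\ge0$ such that $\lambda=\Lambda\omega^2+4i(n+\frac12)\beta r_0\omega+O(1)$ and*
$$\boxed{\,T_\sigma=\eta\,(-\varepsilon)^n\,g\,\exp\Big(i\omega\tau-im\Phi+\frac{i\Theta_n}{\omega}\Big)\big[1+O(w^{-2})\big]\,}\tag{13}$$
*where*
$$g=\frac1{\alpha+\beta}\sqrt{\frac{1+\alpha}{r_0\rho_+}},\qquad \varepsilon=\frac{\beta-\alpha}{\beta+\alpha},\qquad \Phi=\frac ad\ln\frac{\rho_+}{r_0-r_-},\tag{14}$$
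$$\tau=2\alpha r_0+\frac{2M^2}d\ln\frac{\rho_+}{r_0-r_-}+2M\ln\frac{\rho_+(r_0-r_-)}{4M^2},\tag{15}$$
*and $\Theta_n$ is the algebraic function (B9). These five quantities are real for real $b$. The implied constants depend only on $M$, $a$, $C_0$ and $\mathcal B$.*

The relation for $\lambda$ is the usual WKB quantization condition, so $n$ is the overtone number. For a nonspinning FBH, with $N=n+\frac12$, the result reads
$$T_\sigma=\frac{\eta(-1)^n(2-\sqrt3)^{N}}{2M}\exp\Big[i(3+4\ln2)M\omega+i\,\frac{523+24N^2}{1296\,M\omega}\Big]\big[1+O(w^{-2})\big].\tag{16}$$

Appendix B also shows that $d\tau/db=b\,d\Phi/db$. Replacing $b$ in $\tau$ and $\Phi$ by a real $b_c$ therefore changes $\omega\tau-m\Phi$ by only $O(w|b-b_c|^2)$. Every family of modes with $m-b_c\,\omega=O(1)$ thus obeys
$$T_\sigma=\eta(-\varepsilon)^ng\,e^{i\omega\tau-im\Phi}\,[1+O(w^{-1})],\tag{17}$$
with one set of real constants evaluated at $b_c$.

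Equation (17) is the required coherence. A phase linear in $\omega$ and $m$ is a time shift and a rotation, and the gain is the same for all multipoles in the family. Other integration constants in (1) would only change $\tau$ and $\Phi$ by constants.

## III. Distribution of curvature on the FBH horizon

We now take $\ell-m$ and $n$ fixed as $m$ grows. These modes belong to the prograde light ring, and their frequencies are [13]
$$\omega=m\Omega+(\ell-m+\tfrac12)\Omega_\theta-i(n+\tfrac12)\Gamma+O(1/m).\tag{18}$$
Here $\Omega_\theta$ is the vertical oscillation frequency of the ring, and
$$r_0=4M\cos^2\!\big[\tfrac13\arccos(-\chi)\big],\qquad \frac1\Omega=a+\frac{r_0^{3/2}}{\sqrt M},\qquad \frac\Gamma\Omega=\frac{\sqrt3\,(r_0-M)}{2\sqrt{Mr_0}}.\tag{19}$$
Equation (17) applies with $b_c=1/\Omega$, for which $\alpha^2=1-r_0/4M$ and $\beta=\sqrt3/2$.

We also need the angular functions. For these modes $\lambda=(m-a\omega)^2+O(m)$. In the variable $\hat\theta=\sqrt m\,(\theta-\pi/2)$, the angular Teukolsky equation is a harmonic oscillator with potential $(1-a^2\Omega^2)\hat\theta^2$, perturbed at order $m^{-1/2}$. Hence $S$ is the oscillator eigenfunction of order $\ell-m$, up to $O(m^{-1/2})$.

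On such a function each $\mathcal L_j$ acts as $m-a\omega+O(\sqrt m)$, which gives $\eta=\sigma(-1)^{\ell-m}$. For $\ell=m$ the eigenfunction is a Gaussian, so at the equator $\partial_\theta S/S=O(1)$ and $\partial_\theta^2S/S=O(m)$.

### A. Curvature in the orbital plane

A trace-free $\delta\gamma_{AB}$ changes the Gaussian curvature of a section $v=\text{const}$ by $\delta\mathcal K=\frac12\nabla^A\nabla^B\delta\gamma_{AB}$. The Kerr equator has circumferential radius $2M$ and curvature $2M/r_+^3$. There
$$2\,\delta\mathcal K=\Big(\frac{\partial_\theta^2}{r_+^2}-\frac{\partial_\psi^2}{4M^2}-\frac{4M}{r_+^3}\Big)H_++\frac{\partial_\theta\partial_\psi H_\times}{Mr_+}.$$
Put $\tilde S=S\,(r_+-ia\cos\theta)/(r_++ia\cos\theta)$. For a mode with $\sigma=1$, the equatorial curvature amplitude is the amplitude of $H_+$ multiplied by
$$c_m=\frac{m^2}{8M^2}-\frac{2M}{r_+^3}+\bigg[\frac{\partial_\theta^2\tilde S}{2r_+^2\tilde S}-\frac{m\,\partial_\theta\tilde S}{2Mr_+\tilde S}\bigg]_{\theta=\pi/2}.\tag{20}$$
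For $\ell=m$ this is $m^2/8M^2+O(m)$. Any other fixed slicing that is axisymmetric and reflection symmetric changes only the $O(m)$ term.

Consider a nonprecessing ringdown made of the modes $\ell=m$, $n=0$, with arbitrary amplitudes. The edge-on signal is real:
$$r\Psi_4=\sum_{m\ge2}a_m\,e^{-i\omega_mu+im\phi}+\text{c.c.}$$
The strain amplitudes are $-a_m/\omega_m^2$. Combining (17), (18) and (20) gives
$$\delta\mathcal K(u+\tau,\phi+\Phi)=-\mathcal G\sum_{m\ge2}(1+e_m)\,a_m\,e^{-i\omega_mu+im\phi}+\text{c.c.},\qquad \mathcal G=\frac g{8M^2\Omega^2},\tag{21}$$
with $|e_m|\le C/m$. The constant $C$ depends only on $\chi$, and we enlarge it to cover the finitely many low modes. Parseval's identity on the circle then gives, at every $u$,
$$\big\|\partial_\phi\big[\delta\mathcal K(u+\tau,\cdot+\Phi)+\mathcal G\,r\Psi_4(u,\cdot)\big]\big\|_{L^2}\le C\,\mathcal G\,\|r\Psi_4(u,\cdot)\|_{L^2}.\tag{22}$$

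The curvature profile therefore equals $-\mathcal G\,r\Psi_4$ up to a remainder one derivative smoother, so the two share their sharpest features. If only modes with $m\ge m_0$ are kept, the normalized overlap of the two profiles is $1-O(m_0^{-2})$, uniformly in time and in the amplitudes.

A wavelet transform is linear and commutes with time shifts. The time-frequency map of $\Psi_4$ at azimuth $\phi$ thus matches that of $\delta\mathcal K$ at $\psi=\phi+\Phi$, term by term, with the same errors $e_m$. This is a quantitative form of the line-of-sight correlation of [1, 2].

### B. Spin alignment

By (18), advancing $u$ by $2\pi/\Omega$ multiplies every positive-frequency term in (21) by
$$e^{-\pi(\Gamma+i\Omega_\theta)/\Omega}\,[1+O(1/m)].\tag{23}$$
The pattern recurs once per light-ring orbit, reduced by $e^{-\pi\Gamma/\Omega}$. Such recurrence is familiar for the radiation [14]. Equation (21) shows that the curvature pattern also circulates at $\Omega$, rather than at the horizon frequency $\Omega_H$.

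| $\chi$ | $Mg$ | $\varepsilon$ | $\tau/M$ | $\Phi$ [rad] | $2\pi/(M\Omega)$ | $e^{-\pi\Gamma/\Omega}$ |
|---|---|---|---|---|---|---|
| 0 | 0.259 | 0.268 | 5.77 | 0 | 32.6 | 0.043 |
| 0.5 | 0.296 | 0.148 | 5.40 | 0.26 | 25.7 | 0.091 |
| 0.7 | 0.331 | 0.103 | 5.12 | 0.58 | 22.3 | 0.143 |
| 0.9 | 0.406 | 0.051 | 5.86 | 1.95 | 17.9 | 0.296 |

*Table I. The closed forms (14), (15) and (19) on the prograde light ring.*

At leading order, the number of passages before the amplitude falls by a given factor is proportional to $\Omega/\Gamma$. By (19) this ratio increases strictly with $\chi$ and behaves as $(1-\chi^2)^{-1/2}$ near extremality. It doubles between $\chi=0.5$ and $\chi=0.9$. Aligned progenitor spin raises $\chi$, which is in line with the additional peaks reported in [2].

### C. Precessing spins

In the frame of the FBH, precession populates modes with $m<\ell$ and unbalances the mirror amplitudes [15].

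All modes with bounded $\ell-m$ share the constants of Table I. Split a ringdown made of such $n=0$ modes as $h=h^{(+)}+h^{(-)}$ according to $\eta$. Equation (17) gives, over the whole sphere,
$$H(u+\tau,\theta,\phi+\Phi)\simeq g\,r\big[h^{(+)}-h^{(-)}\big](u,\theta,\phi),\tag{24}$$
with relative error $O(1/m)$ in each mode. Strongly inclined modes are covered by (13), each with its own $r_0(b)$.

The mirror imbalance can be treated exactly for every $\ell$. Let $A$ and $A'$ in (8) be independent. The parts with $\sigma=\pm1$ have amplitudes $(A\pm A')/2$, and (9) gives
$$(B,B')\propto(A'-\mu A,\ A-\mu A'),\qquad \mu=12iM\omega/D.\tag{25}$$
Up to the mixing $\mu=O(\ell^{-3})$, the two amplitudes are exchanged.

For $m\ne0$ the azimuthal average of $|rh|^2$ is proportional to $|A|^2|S(\theta)|^2+|A'|^2|S(\pi-\theta)|^2$. The north–south excess is therefore proportional to
$$\mathcal A=\frac{|A|^2-|A'|^2}{|A|^2+|A'|^2}.$$
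The same holds for $|H|^2$, with the corresponding ratio $\mathcal A_H$ formed from $B$ and $B'$. Equation (25) gives, up to a positive factor,
$$|B|^2-|B'|^2\propto-(1-|\mu|^2)(|A|^2-|A'|^2)+4\,\mathrm{Im}\,\mu\ \mathrm{Im}(A\bar A').\tag{26}$$
Thus $\mathcal A_H=-\mathcal A+O(\ell^{-3})$. Since $2|AA'|=(|A|^2+|A'|^2)\sqrt{1-\mathcal A^2}$, the two signs are strictly opposite whenever
$$|\mu|<1\qquad\text{and}\qquad|\mathcal A|>\frac{2|\mu|}{1+|\mu|^2}.$$
For the Schwarzschild fundamental modes, $|\mu|\approx0.19$ at $\ell=2$ and $0.06$ at $\ell=3$.

Under this condition, the hemisphere into which a mode radiates more strongly is the one where it strains the horizon less. An asymmetric sky map of radiated power cannot in general be read directly as a map of horizon deformation.

### D. Overtone contribution

Successive overtones with the same $\ell$ and $m$ are transferred in the ratio $-\varepsilon$. By (18), a further time shift multiplies this ratio by a positive number at leading order, and a rotation leaves it unchanged. No choice of gain, shift and rotation can therefore extend (21) to both $n=0$ and $n=1$.

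For example, suppose these two terms cancel in the edge-on signal at some instant. On the horizon they then add, giving $1+\varepsilon$ times the fundamental term at leading order. Overtones must be separated and weighted according to (13). Their relative contribution decays as $e^{-n\Gamma u}$.

## IV. Discussion

Within the linear ringdown, the correlation proposed in [1, 2] follows from the Einstein equations. Its gain, time shift and rotation depend only on the mass and spin of the FBH. The progenitor enters through the mode amplitudes, on which we placed no restriction.

### A. Comparison with published peak spacings

Table II compares the light-ring period with the last two peak intervals listed in [2] for four nonspinning simulations of total mass $80M_\odot$. We use rounded standard values for the remnants [16].

| Mass ratio | $\chi$ | $M/M_{\rm total}$ | $2\pi/\Omega$ [ms] | Intervals in [2] [ms] | $2\pi/\Omega_H$ [ms] |
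|---|---|---|---|---|---|
| 2 | 0.62 | 0.96 | 9.0 | 10.19, 8.30 | 14 |
| 5 | 0.42 | 0.98 | 10.4 | 12.15, 9.40 | 22 |
| 10 | 0.26 | 0.99 | 11.4 | 13.37, 10.74 | 37 |
| 15 | 0.19 | 0.995 | 11.8 | 14.04, 10.07 | 51 |

*Table II. Light-ring period, published post-merger intervals and horizon rotation period.*

In each case the light-ring period lies between the two intervals, and the horizon period exceeds both. This is only a consistency check, because those signals are dominated by low multipoles. The light ring has also been argued to govern other early ringdown features that had been attributed to the horizon [17].

### B. Towards reconstructing the horizon

The results have three limitations.

1. They concern linear QNMs. They do not cover the formation of the common horizon, quadratic modes, the prompt response or tails.
2. We have proved the order of the errors but have not computed their constants. At $\chi=0$ and $\ell=2$ the term $\Theta_0/\omega$ is about one radian, so the lowest modes should be handled with the exact expressions (9) and (20).
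3. The estimates hold for each fixed $\chi<1$. We do not claim that they are uniform as $\chi\to1$.

Within these limits, measured ringdown amplitudes determine the perturbed horizon metric without calibration to simulations. Simulations that store horizon data could test the sign and gain in (21), the alternation of overtones, and the reversal (26).

## Appendix A: Error estimate

We use Liouville–Green approximants along complex paths [18]. The paths avoid the turning point, so no local matching is needed.

**Approximants.** The quartic $P^2-\Lambda\Delta$ is monic, has no cubic term, and has linear coefficient $2M\Lambda$. By (10) and (11) it has a double zero at $r_0$. It therefore equals $p^2$, where
$$p=(r-r_0)\rho,\qquad \rho^2=(r+r_0)^2-c^2,\qquad c^2=M\Lambda/r_0.\tag{A1}$$
Put $x=r_0-M$ and $\rho_0=\rho(r_0)=2\beta r_0$. Equation (10) gives
$$P_\pm=(r_0-r_\pm)\rho_\pm,\qquad \rho_\pm=x\pm(d+2M\alpha).$$
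Hence $\rho(r_+)=\rho_+$ and $p(r_+)=-P_+$. For real $b$, $\rho$ is positive on $[r_+,\infty)$.

Define $\nu$ by $\lambda+s=\Lambda\omega^2+2i\nu\rho_0\omega$. It is bounded by (12). Then
$$Q=\omega^2p^2-2i\omega X-s^2(r-M)^2,\qquad X=sY+\nu\rho_0\Delta,\qquad Y=(r-M)P-2r\Delta,$$
and $Y(r_0)=0$. Set
$$k=\omega p-\frac{iX}p+\frac{k_1}\omega,\qquad k_1=\frac{X^2}{2p^3}-\frac{s^2(r-M)^2}{2p}+\frac12p^{-1/2}\partial_\xi^2p^{-1/2}.\tag{A2}$$
The functions $y_\pm=k^{-1/2}\exp(\pm i\int k\,d\xi)$ solve (5) exactly when $Q$ is replaced by $Q-E$, where
$$E=\frac{2iXk_1}{\omega p}-\frac{k_1^2}{\omega^2}+k^{1/2}\partial_\xi^2k^{-1/2}-p^{1/2}\partial_\xi^2p^{-1/2}.$$

On bounded sets away from the zeros of $p$, $E=O(1/w)$. At the horizon $k_1=0$ and $k=-\omega P_++isd$, and nearby $E=O(|r-r_+|/w)$. At large $r$, $X/p=O(r)$ and $k_1=O(1)$, so $E=O(r/w)$. On the paths below it follows that
$$\int|E/k|\,|d\xi|=O(w^{-2}).\tag{A3}$$

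By variation of parameters, $y=y_+f$ solves (5) if
$$f(\xi)=1-\int^\xi\frac{E(\xi')}{2ik(\xi')}\Big[1-e^{-2i\int_{\xi'}^\xi k\,d\xi''}\Big]f(\xi')\,d\xi',\tag{A4}$$
where the integral starts at the beginning of the path. Suppose $\mathrm{Im}\int_{\xi'}^{\xi}k\,d\xi''$ is bounded above whenever $\xi'$ precedes $\xi$. Then the bracket is bounded, the iteration of (A4) converges by (A3), and $f=1+O(w^{-2})$.

**Paths.** Let a hat denote evaluation at the real value $\hat b=m/w=b+O(1/w)$. The function $\hat I=\int_{\hat r_0}^r\hat p\,dr/\Delta$ is nonnegative on $(r_+,\infty)$, has a double zero at $\hat r_0$, and diverges at both ends. Write $\hat I=\vartheta^2/2$ with $d\vartheta/dr>0$. The coordinate $\vartheta$ extends conformally to a neighborhood of any compact interval $[r_1,r_2]$.

Choose $r_1$ close to $r_+$ and $r_2$ large, and then choose $\vartheta_0>0$ small. These choices can be made uniformly on $\mathcal B$. Consider the square with corners $\vartheta_0(\pm1\pm i)$.

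- The *outer paths* come from infinity along the ray $r-r_2\in e^{i\pi/4}\mathbb R_+$ until $\mathrm{Im}\,\vartheta=\vartheta_0$. They run left to the corner $\vartheta_0(1+i)$ and continue along either adjacent side.
- The *inner paths* come from the horizon along the ray $\xi-\xi(r_1)\in-e^{i\pi/4}\mathbb R_+$ until $\mathrm{Im}\,\vartheta=-\vartheta_0$. They run right to the corner $-\vartheta_0(1+i)$ and continue along either adjacent side.

On the two rays, $k\,d\xi$ equals $\omega\,dr$ and $-\omega P_+d\xi$ respectively, up to small relative errors. Its imaginary part is therefore negative in the direction of travel. On the bounded pieces, $k\,d\xi=w\,d\hat I+O(1)\,dr$, and $\mathrm{Im}\,\hat I=\mathrm{Re}\,\vartheta\,\mathrm{Im}\,\vartheta$ decreases. The condition following (A4) thus holds on all four paths.

Toward the start of each ray, $y_+$ decays and $y_-$ grows. The conditions (6), continued to the rays, select the decaying solution. Hence on each path the QNM is a constant multiple of $y_+[1+O(w^{-2})]$.

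**Quantization.** The four paths cover the boundary of the square and meet at the corners $\pm\vartheta_0(1-i)$. Inside the square $y$ is analytic. Let $n$ be its number of zeros there. Since $k$ winds once around zero along the boundary, the argument principle gives
$$2\pi in=-\pi i+i\oint k\,d\xi+O(w^{-2}).$$
The only enclosed pole of $k/\Delta$ is $r_0$. With $N=n+\frac12$ we obtain
$$\nu+\frac i\omega\operatorname*{Res}_{r_0}\frac{k_1}\Delta=N+O(w^{-2}).\tag{A5}$$
In particular $\nu=N+O(1/w)$, which is the stated relation for $\lambda$.

**The mode function.** Appendix B shows that, at $\nu=N$,
$$k_1/\Delta=F'+\text{const}/p,$$
where $F$ is rational in $r$ and $\rho$ and finite at both ends. Primes denote $d/dr$. Since $F'$ has no residue, (A5) gives
$$\frac{ik}\Delta=\frac{i\omega p}\Delta+\frac{sY}{p\Delta}+\frac{N\rho_0}p+\frac{iF'}\omega+O\big(w^{-2}|r|^{-2}\big).$$
The remainder is integrable along the paths. Direct differentiation gives $Y/(p\Delta)=-\big(\ln[(P+p)/\sqrt\Delta]\big)'$.

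Define $I$ and $\zeta$ by $I'=p/\Delta$ and $\zeta'/\zeta=\rho_0/p$, with $\zeta(\infty)=1$. Joining an inner path to an outer path at their common corner, we find
$$R\propto(P+p)^2\Big(\frac k{\omega p}\Big)^{-1/2}\Big(\frac\zeta p\Big)^{1/2}\zeta^n\,e^{i\omega I+iF/\omega}\,\big[1+O(w^{-2})\big]\tag{A6}$$
from the horizon to infinity, with a single constant of proportionality. The ratio $k/\omega p$ stays close to 1, and $\zeta/p$ is analytic and nonzero at $r_0$. There is therefore no branch ambiguity.

## Appendix B: Radial integrals

**Gain, shift and rotation.** Put $z=r+r_0+\rho$, so that $dz/z=dr/\rho$. For $j\in\{0,+,-\}$ let $z_j=r_j+r_0+\rho_j$ and $\tilde z_j=r_j+r_0-\rho_j$. Explicitly,
$$z_\pm=2r_0(1\pm\alpha),\quad \tilde z_\pm=2M(1\mp\alpha),\quad z_0=2r_0(1+\beta),\quad \tilde z_0=2r_0(1-\beta).$$
Since $2z(r-r_j)=(z-z_j)(z-\tilde z_j)$, we have
$$L_j\equiv\ln\frac{z-z_j}{z-\tilde z_j},\qquad L_j'=\frac{\rho_j}{(r-r_j)\rho},\qquad L_j(\infty)=0.\tag{B1}$$
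Thus $\zeta=e^{L_0}$ and $\zeta(r_+)=-\varepsilon$. The relations $\beta^2-\alpha^2=(1-\alpha^2)x/r_0$ and $P_+=x(1-\alpha)\rho_+$ show that $(\zeta/p)^{1/2}=\sqrt{\varepsilon/P_+}=g$ at the horizon.

Partial fractions applied to $(r-r_0)\rho^2/\Delta$ give
$$I=\rho+2M\ln z-\frac{P_+L_+-P_-L_-}{2d}.\tag{B2}$$
At infinity, $I-r_*\to r_0+2M\ln4M$. At the horizon,
$$L_+=\ln\frac{z_+(r-r_+)}{2\rho_+^2}+o(1),\qquad L_-=\ln\frac{2\alpha r_0}{x+d},$$
and so
$$I+r_*-br_\sharp\to\rho_++r_++2M\ln z_++\frac{P_+}{2d}\ln\frac{\rho_+^2}{Mz_+}+\frac{P_-}{2d}\ln\frac{2Mr_0}{x(x+d)}.$$
The arguments of the last two logarithms have product $\rho_+^2/(x+d)^2$ and ratio $(\rho_+x/2Mr_0)^2$. Insert $P_\pm=2M^2-ab\pm2Md$ and subtract the limit at infinity. The difference is $\tau-b\Phi$, with $\Phi$ and $\tau$ as in (14) and (15).

Let $J=\ln[\rho_+/(x+d)]$. Differentiation gives $P_+\,\partial_xJ=2Md^2/x^2-4Md/(x+d)$. Hence
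$$\partial_x\tau=\frac{2Mr_+-P_+}d\,\partial_xJ=b\,\partial_x\Phi,$$
which is the identity used for (17).

If a function has the form $F'+\text{const}/p$ as above, let $\langle\,\cdot\,\rangle$ denote $F(\infty)-F(r_+)$. At infinity $P+p\sim2r^2$, and at the horizon $P+p\sim\Lambda\Delta/2P_+$. Comparing (A6) with (6) gives
$$\frac{Z_H}{Z_\infty}=\frac{\Lambda^2g(-\varepsilon)^n}{16P_+^2}\Big(1+\frac{2id}{\omega P_+}\Big)^{-1/2}e^{i\omega\tau-im\Phi-i\langle k_1/\Delta\rangle/\omega}\big[1+O(w^{-2})\big].\tag{B3}$$

**The correction $\Theta_n$.** At $\nu=N$, (A2) gives
$$\frac{k_1}\Delta=s^2\,\frac{Y^2-(r-M)^2p^2}{2\Delta p^3}+\frac{sN\rho_0Y}{p^3}+\frac{N^2\rho_0^2\Delta}{2p^3}-\frac{\Delta p'^2}{8p^3}-\Big(\frac{\Delta p'}{4p^2}\Big)'.\tag{B4}$$
We use three identities:
$$\frac{Y^2-(r-M)^2p^2}{\Delta p^3}=\frac M{r_0}\Big[\Big(\frac{2r_0/z-1}\rho\Big)'-\frac1p\Big],\qquad \frac Y{p^3}=\frac1\Lambda\Big(\frac Pp\Big)',$$
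$$\frac{3\Delta p'^2}{p^3}=\frac{\Delta\,[\rho_0^2+6(r^2-r_0^2)]}{p^3}+\frac2p-\Big(\frac{\Delta p'}{p^2}+\frac{\Delta'}p\Big)'.\tag{B5}$$
For the first, $[Y^2-(r-M)^2p^2]/\Delta$ is a cubic with a double zero at $r_0$, leading coefficient $-4M$ and constant term $\Lambda M^2$. It therefore equals $(M/r_0)(r-r_0)^2(c^2-4r_0r)$. The second follows from $p^2=P^2-\Lambda\Delta$. The third uses $(p^2)''/2=\rho_0^2+6(r^2-r_0^2)$.

With $s=-2$ these identities give
$$\Big\langle\frac{k_1}\Delta\Big\rangle=\frac{2M\alpha}{r_0(1+\alpha)\rho_+}-\frac{4N\rho_0}\Lambda+\frac d{12P_+}+\Big\langle\frac\Pi{p^3}\Big\rangle,\tag{B6}$$
where, with $q=r-r_0$,
$$\Pi=\Delta\Big[\Big(\frac{N^2}2-\frac1{24}\Big)\rho_0^2-\frac{r^2-r_0^2}4\Big]\equiv\sum_{j=0}^4\pi_jq^j.$$
For the remaining term, note that
$$\Big(\frac{q^{j-2}}\rho\Big)'=\frac{q^j\,[(j-3)q^2+(4j-10)r_0q+(j-2)\rho_0^2]}{p^3}.$$
Matching powers of $q$ gives $\Pi/p^3=W'+f_2/p$, with
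$$W=\frac1\rho\Big[\frac{f_0}{q^2}+\frac{f_1}q+f_2-\pi_4+f_3(r+r_0)\Big],\tag{B7}$$
$$f_0=-\frac{\pi_0}{2\rho_0^2},\quad f_1=-\frac{\pi_1+10r_0f_0}{\rho_0^2},\quad f_2=\frac{\pi_2+3f_0+6r_0f_1}{\rho_0^2},\quad f_3=\frac{2r_0(f_2+\pi_4)-2f_1-\pi_3}{c^2}.\tag{B8}$$
This establishes the form of $k_1/\Delta$ used in Appendix A, and gives $\langle\Pi/p^3\rangle=f_3-W(r_+)$.

Finally, insert (B3) into (9). The denominator of (9) is
$$\eta\lambda^2[1+O(w^{-2})]=\eta\Lambda^2\omega^4\,e^{4iN\rho_0/(\Lambda\omega)}[1+O(w^{-2})],$$
and its exponential cancels the second term of (B6). The two horizon factors in (9) combine with the square root in (B3) to give $\omega^2P_+^2\,e^{2id/(\omega P_+)}[1+O(w^{-2})]$. What remains is (13), with
$$\Theta_n=\frac{23\,d}{12P_+}-\frac{2M\alpha}{r_0(1+\alpha)\rho_+}-f_3+W(r_+).\tag{B9}$$
This completes the proof. For $a=0$ one has $r_0=3M$, $\alpha=\frac12$, $\rho_+=4M$ and $P_+=4M^2$, which gives (16).
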